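\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fl}{\mathcal{F}_{\mathrm{loc}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\numberwithin{equation}{section}

\title{The Main Theorem of Renormalization\\ without Field Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

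\begin{abstract}
The Main Theorem of Renormalization says that two $S$-matrices of causal
perturbation theory differ by a local redefinition of the interaction. In the
form due to Brunetti, D\"utsch and Fredenhagen it assumes $\ph$-locality and
field independence, which together impose the Wick expansion. We remove both
assumptions. On any globally hyperbolic spacetime, and for interactions that need
not be polynomial, an $S$-matrix is on shell a finite renormalization of a given
one if and only if it is causal, couples linear sources to the free field, and is
regular, in the sense that the insertion of a local field depends smoothly on its
position and on the configuration. We determine all redefinitions relating the
two $S$-matrices and single out a canonical one. The identity holds off shell
exactly when a support condition is satisfied. Regularity is shared by the usual
constructions, and a counterexample shows that it cannot be omitted, even when
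$\ph$-locality and field independence are assumed.
\end{abstract}

\tableofcontents

\section{Motivations and plan}

Causal perturbation theory \cite{BS,EG} does not single out one $S$-matrix. The
Main Theorem of Renormalization describes the remaining freedom: two solutions
are related by $\widehat S=S\circ Z$, where $Z$ is a local redefinition of the
interaction. The idea goes back to St\"uckelberg and Petermann \cite{SP} and to
Bogoliubov and Shirkov \cite{BS}. The theorem was proved in Minkowski space by
Popineau and Stora \cite{PS}, and in an off-shell formalism by D\"utsch and
Fredenhagen \cite{DF04}. Hollands and Wald \cite{HW1,HW3} gave a locally
covariant version on curved spacetimes (see also \cite{Hol}), and Borcherds
\cite{Bor} gave one for Feynman measures on manifolds with a causal order.
Brunetti, D\"utsch and Fredenhagen \cite[Theorem 4.1]{BDF} admitted
non-polynomial interactions. A textbook account is \cite{Due}.

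Causality shows that the first discrepancy between two $S$-matrices arises only
where all the interactions overlap. One must then show that the discrepancy is a
local functional of the field, and here further axioms enter. They are field
independence in \cite{DF04}, field independence and $\ph$-locality in \cite{BDF},
and the commutator axiom in \cite{HW1}. In \cite{Bor} the corresponding property
is built into the definitions. Each of these prescribes how time-ordered products
depend on the field, and reduces the problem to numerical distributions. For
covariant tempered fields in Minkowski Fock space there is a classical
substitute, Epstein's theorem that the Borchers class of the massive free field
consists of Wick polynomials \cite{Eps}. That theorem relies on translation
covariance, and we know of no version of the Main Theorem that dispenses with
both covariance and the Wick expansion.

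Theorem \ref{main} below is such a version. It goes beyond
\cite[Theorem 4.1]{BDF} in the following ways.
\begin{itemize}
\item Neither $\ph$-locality nor field independence is assumed, and no covariance
takes their place. The spacetime is any globally hyperbolic one.
\item The first-order term of $\widehat S$ is prescribed only for constants and
linear sources. Its locality on all other interactions is a conclusion.
\item $\widehat S$ need not be defined on all local functionals. A family such as
$\int(g\ph^4+J\ph)$, for which field independence cannot be formulated, is enough.
\item The hypotheses are necessary and sufficient.
\end{itemize}
One of our hypotheses, regularity, is not listed in \cite{BDF}. It is needed
there too. We construct two $S$-matrices that satisfy all four conditions of
\cite[Theorem 4.1]{BDF} and are not related by any map into local functionals. In
\cite{DF04,HW1,Bor} this phenomenon is excluded by translation invariance or by a
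microlocal condition.

The induction in our proof is that of \cite{PS,DF04,BDF}, and the use of
commutativity with the free field is the old idea behind Borchers classes.
Peetre's theorem has been applied to related questions in \cite{KhM,BDLR}. What
we add is an argument in position space that turns this commutativity into
locality of the counterterms on shell, together with a canonical way of
continuing them off shell.

The paper is arranged as follows. Section \ref{sec:def} introduces the free field
and local functionals. Section \ref{sec:cpt} formulates the conditions, proves
the Main Theorem and draws some consequences. Section \ref{sec:ex} contains the
examples and counterexamples. Two technical lemmas are proved in Appendices
\ref{app:peetre} and \ref{app:ext}.

\section{Definitions and initial constructions}\label{sec:def}

\subsection{The free field}

Let $M$ be a globally hyperbolic spacetime of dimension $d\ge2$, let
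$P=\square+m^2+\xi R$, and let $\Delta=\Delta_R-\Delta_A$ be the difference of
the retarded and advanced Green's operators. We write $\E$ for the Fr\'echet space
of real smooth functions and $\D$ for the complex test functions. For $j\in\E$
put
\[
X_j=\{\ph\in\E\mid P\ph=j\}.
\]
The usual shell is $X_0$. The letter $X$ always stands for $\E$ or for one of the
$X_j$. Smoothness on $X$ and on $M\times X$ is meant in the sense of Bastiani. On
these spaces it is equivalent to smoothness along all smooth curves
\cite{KM,BDLR}.

The support of a smooth functional $F$ on $\E$ is the closure of the union of the
supports of the distributions $F^{(1)}(\ph)$. Thus $F(\ph+\psi)=F(\ph)$ if $\psi$
vanishes near $\supp F$, and the functionals with empty support are the
constants. Let $\F$ be the space of compactly supported smooth functionals that
are microcausal: $\WF(F^{(n)}(\ph))$ contains no covector $(k_1,\dots,k_n)$ in
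$\overline V_+^{\,n}\cup\overline V_-^{\,n}$. Fix a real symmetric Hadamard
bisolution $H$, put $\omega=H+\frac i2\Delta$, and define
\[
(F\star G)(\ph)=\sum_{n\ge0}\frac{\hbar^n}{n!}
\bigl\langle F^{(n)}(\ph),\omega^{\otimes n}G^{(n)}(\ph)\bigr\rangle ,
\qquad F,G\in\F[[\hbar]].
\]
This is the product $\star_H$ of \cite{BDF}. For non-polynomial functionals
$F\star G$ need not lie in $\F[[\hbar]]$ again \cite{HRV}. This does not affect
us, since we only evaluate products of two factors at a configuration. We use two
standard properties, in which $\ph[g]=\int g\ph$:
\begin{align}
&(F\star G)|_X\ \text{ depends only on } F|_X \text{ and } G|_X,\label{P1}\\
&F\star\ph[g]-\ph[g]\star F=i\hbar\,\langle F^{(1)},\Delta g\rangle .\label{P2}
\end{align}
To see \eqref{P1}, suppose that $F$ vanishes on $X_j$ and let $\ph\in X_j$. Then
$F^{(n)}(\ph)$ annihilates tensor products of solutions of $P\psi=0$. Hence
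$\langle F^{(n)}(\ph),\omega^{\otimes n}v\rangle=0$ for every test function $v$,
and for $v=G^{(n)}(\ph)$ by sequential continuity in the H\"ormander topology.
The other factor is treated alike.

Choose a time function $t$ whose level sets $\Sigma_s$ are smooth spacelike
Cauchy surfaces \cite{BeS}, and write $J(K)=J^+(K)\cup J^-(K)$. The causal
relation is closed. For compact $K$ the set $J(K)$ is closed and has compact
intersection with every slab $\{s_1\le t\le s_2\}$. The equation $P\psi=j$ has a
unique smooth solution with given smooth Cauchy data on $\Sigma_s$, and it
depends continuously on the data. For $j=0$ it is supported in $J(C)$ if the data
are supported in $C$ \cite{BGP,Baer}. The solution depends smoothly on a
parameter $\lambda$ if $s$ and the data do.\footnote{By Borel's lemma there is a
smooth family $u_\lambda$ with these data such that $e_\lambda=Pu_\lambda-j$
vanishes to infinite order along $\Sigma_{s(\lambda)}$. The parts $e^\pm_\lambda$
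of $e_\lambda$ in the future and in the past of that surface are smooth families.
The solution is $u_\lambda-\Delta_Re_\lambda^+-\Delta_Ae_\lambda^-$.}

\subsection{Local functionals and classes of interactions}

\begin{df}
A \emph{density on $X$} is a smooth function $a:M\times X\to\mathbb C$ such that
$a(x,\ph)$ depends on $\ph$ only through its germ at $x$. We say that $a$
vanishes at $x$ if $a(x,\cdot)=0$. The densities on $\E$ are called \emph{local
densities} and form the space $\Loc$. For $f\in\D$ put
\[
a[f](\ph)=\int f(x)\,a(x,\ph)\,dx ,
\]
where $dx$ is the metric volume. The \emph{local functionals} are the elements of
$\Fl=\{a[f]\mid a\in\Loc,\ f\in\D\}$.
\end{df}

These are the compactly supported additive functionals whose first derivative is
a test function depending smoothly on $\ph$. This is the notion of \cite{BDF}, as
made precise in \cite{BDLR}. The order of the derivatives of $\ph$ that occur need
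only be bounded locally in $\ph$. The following lemma allows integration by parts
in this generality. It is proved in Appendix \ref{app:peetre}.

\begin{lemma}\label{peetre}
Let $u:\D\to\Loc$ be linear, and suppose that $u(f)$ vanishes outside $\supp f$.
Then there is a unique $b\in\Loc$ with
$\int u(f)(x,\cdot)\,dx=b[f]$ for all $f\in\D$.
\end{lemma}

Let $F=a[f]$. Applied to
$\psi\mapsto f(x)\frac{d}{ds}a(x,\ph+s\psi)|_{s=0}$, the lemma gives a local
density $\nabla F$ with
$\langle F^{(1)}(\ph),\psi\rangle=\int\psi(x)\nabla F(x,\ph)\,dx$. The homotopy
formula of the calculus of variations,
\[
\ell_F(x,\ph)=\ph(x)\int_0^1\nabla F(x,\lambda\ph)\,d\lambda ,
\]
defines a local density that depends linearly on $F$ and vanishes outside
$\supp F$. It satisfies
\begin{equation}\label{ell}
F=F(0)+\ell_F[\chi]\quad\text{if $\chi=1$ near $\supp F$},\qquad
\supp\ell_F[f]\subset\supp F\cap\supp f .
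\end{equation}

\begin{df}
A \emph{class of interactions} is a $C^\infty(M)$-submodule $\Pc\subset\Loc$ that
contains $1$ and $\ph(x)$, and contains $\ell_F$ for every $F$ in
$\Fl(\Pc)=\{a[f]\mid a\in\Pc,\ f\in\D\}$.
\end{df}

Examples are $\Loc$ itself and the polynomial densities. Any module of densities
$a(x,\ph(x))$ without derivatives that contains $1$ and $\ph(x)$ is also a class,
because then $\ell_{a[f]}=f\,(a-a(\cdot,0))$. So the modules generated by
$\{1,\ph,\ph^4\}$ and by $\{1,\ph,\cos\ph\}$ are classes.

Densities given only on shell can be continued off shell without any choices.

\begin{lemma}\label{ext}
There is a linear map $w\mapsto\widetilde w$ from densities on $X_j$ to local
densities with the following properties. The restriction of $\widetilde w$ to
$M\times X_j$ is $w$. If $w$ vanishes at $x$, so does $\widetilde w$. The map
commutes with all isometries of $M$ that preserve $j$.
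\end{lemma}

The proof is in Appendix \ref{app:ext}. For $X=\E$ we put $\widetilde w=w$.

\section{Causal perturbation theory without the Wick expansion}\label{sec:cpt}

\subsection{The conditions}

An \emph{$S$-matrix for the class $\Pc$} is a formal series
\[
S(V)=1+\sum_{n\ge1}\frac1{n!}\,T_n(V,\dots,V)
\]
with symmetric $n$-linear maps $T_n:\Fl(\Pc)^n\to\F[[\hbar]]$. As in \cite{BDF},
the factor $i/\hbar$ is absorbed in $V$. Multilinear maps are extended to formal
series in $\hbar$ coefficient by coefficient, and smoothness and support
statements refer to each coefficient. For a set $I$ of indices, $F_I$ is the
tuple $(F_i)_{i\in I}$.

We call $S$ \emph{admissible on $X$} if it satisfies three conditions.
\begin{description}
\item[C1. Causality.] If $\{1,\dots,n\}=I\sqcup I'$ with $I,I'\ne\emptyset$, and
$\supp F_i\cap J^-(\supp F_k)=\emptyset$ for all $i\in I$ and $k\in I'$, then
\[
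T_n(F_1,\dots,F_n)=T_{|I|}(F_I)\star T_{|I'|}(F_{I'})\quad\text{on }X .
\]
\item[C2$'$. Linear sources.] $T_1(1)=1$ and $T_1(\ph[g])=\ph[g]$ on $X$.
\item[R. Regularity.] For $a\in\Pc$ and $F_2,\dots,F_n\in\Fl(\Pc)$ there is
$u\in C^\infty(M\times X)[[\hbar]]$ with
\[
T_n(a[f],F_2,\dots,F_n)(\ph)=\int f(x)\,u(x,\ph)\,dx ,\qquad f\in\D,\ \ph\in X .
\]
\end{description}
Condition C1 is the polarized form of $S(A+B)=S(A)\star S(B)$ for $A$ later than
$B$. Condition R makes no locality requirement on $u$. If $\omega$ is the
two-point function of a state, R says on $X_0$ that one insertion of a local field
has smooth expectation values in the associated coherent states. By \eqref{P1},
admissibility on $X$ depends only on the restrictions of the $T_n(F_1,\dots,F_n)$
to $X$.

A \emph{reference $S$-matrix on $X$} is an $S$-matrix for $\Loc$ that is
admissible on $X$ and has $T_1=\id$ on $X$. An $S$-matrix has the \emph{support
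property} if
\[
\supp T_n(F_1,\dots,F_n)\subset\supp F_1\cup\dots\cup\supp F_n .
\]

For comparison, \cite{BDF} assumes C1 on $\E$ and the following three conditions.
\begin{description}
\item[C2. Starting element.] $T_1=\id$.
\item[C3. $\ph$-locality.] Up to order $\hbar^N$, the value
$T_n(F_1,\dots,F_n)(\ph)$ depends only on the Taylor polynomials of degree $N$ of
the $F_i$ at $\ph$.
\item[C4. Field independence.] With $\partial_\psi F=\langle F^{(1)},\psi\rangle$,
\[
\partial_\psi T_n(F_1,\dots,F_n)=\sum_iT_n(F_1,\dots,\partial_\psi F_i,\dots,F_n).
\]
\end{description}
Condition C4 implies the support property. The $S$-matrices constructed in
\cite[Section 4.1]{BDF} from the time-ordered products of \cite{EG,DF04}, and in
the same way from those of \cite{BF,HW2,Hol}, are given by a Wick expansion
\begin{equation}\label{wick}
T_n(a_1[f_1],\dots,a_n[f_n])(\ph)=\sum_{\alpha_1,\dots,\alpha_n}
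\Bigl\langle t_{\alpha},\ \bigotimes_{i=1}^n f_i\,a_{i,\alpha_i}(\cdot,\ph)\Bigr\rangle .
\end{equation}
Here the local densities $a_{i,\alpha_i}$ are the Taylor coefficients of
$a_i(x,\ph+\psi)$ in the jet of $\psi$ at $x$, and the $t_\alpha$ are
distributions on $M^n$ independent of $\ph$. In each order of $\hbar$ the sum is
finite, locally uniformly in $\ph$.

The next proposition shows that these $S$-matrices are regular, so they can serve
as references. It also shows that R is automatic in the traditional setting, with
or without a Wick expansion.

\begin{prop}\label{regular}
Condition R holds in each of the following cases.
\begin{enumerate}
\item[(a)] $S$ has the form \eqref{wick}, and no $\WF(t_\alpha)$ contains a
covector $(k,0,\dots,0)$. This is so if the $t_\alpha$ are translation invariant
on Minkowski space, or satisfy the microlocal spectrum condition of
\cite{BF,HW2}.
\item[(b)] $M$ is Minkowski space, $X$ is $X_0$ or $\E$, $\Pc$ is the class of
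polynomial densities, and $S$ commutes with translations on $X$. Moreover, for
monomials $B_i$ in the field and its derivatives, each $\hbar$-coefficient of
$T_n(B_1[f_1],\dots,B_n[f_n])(\ph)$ is a distribution in each $f_i$ and a
polynomial in $\ph\in X$ of degree bounded independently of the $f_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Such a kernel $t_\alpha$ maps test functions of $(x_2,\dots,x_n)$
continuously to smooth functions of $x_1$ \cite[Theorem 8.2.12]{Hor}. Hence the
coefficient of $f_1$ in \eqref{wick} is smooth in $(x_1,\ph)$. Translation
invariance gives $\sum k_i=0$ on $\WF(t_\alpha)$, which excludes $(k,0,\dots,0)$.
Under the microlocal spectrum condition the $k_i$ are sums of momenta flowing
along the edges of a graph, oriented by the time order. If no momentum flows
between distinct points, the total momentum at each point is zero. Otherwise it is
nonzero both at an earliest and at a latest point touched by the flow. Neither
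case yields $(k,0,\dots,0)$.

(b) Polarize the homogeneous parts in $\ph$. This gives separately continuous
multilinear forms $v(f,p)$, where $f=f_1$ and
$p=(f_2,\dots,f_n,\ph_1,\dots,\ph_k)$. When the test functions are supported in a
fixed compact set, all the spaces are Fr\'echet and $v$ is jointly continuous. So
the order of the distribution $v(\cdot,p)$ there is at most some $N$ independent
of $p$. By translation covariance, $-v(\partial_\mu f,p)$ is the sum of the terms
in which $\partial_\mu$ acts on one entry of $p$ instead. Hence every derivative
of $v(\cdot,p)$ has order at most $N$, with bounds given by seminorms of the
entries of $p$. By Sobolev's lemma, $p\mapsto v(\cdot,p)$ is a continuous
multilinear map into smooth functions. This gives R for monomials, and R follows
for $gB$ with $g$ smooth because $(gB)[f]=B[gf]$.
\end{proof}

\subsection{Counterterms}

Fix a class $\Pc$.

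\begin{df}
$\Wc_n(X)$ is the space of symmetric $n$-linear maps
$W:\Fl(\Pc)^n\to C^\infty(X)[[\hbar]]$ with the following properties.
\begin{enumerate}
\item[(Z1)] $W(F_1,\dots,F_n)=0$ if $\bigcap_i\supp F_i=\emptyset$.
\item[(Z2)] For $a\in\Pc$ and $F_2,\dots,F_n\in\Fl(\Pc)$ there is a formal series
$b$ of densities on $X$ with $W(a[f],F_2,\dots,F_n)=b[f]$ for all $f\in\D$.
\item[(Z3)] If $n=1$, then $W(\ph[g])=0$ for all $g\in\D$.
\end{enumerate}
The elements of $\Zc_n=\Wc_n(\E)$ are called \emph{counterterms}. A
\emph{renormalization map} is a formal series
\[
Z(V)=V+\sum_{n\ge1}\frac1{n!}\,Y_n(V,\dots,V),\qquad Y_n\in\Zc_n .
\]
Its coefficients are denoted by $Z_1=\id+Y_1$ and $Z_n=Y_n$ for $n\ge2$.
\end{df}

Let $Y\in\Zc_n$. By \eqref{ell}, (Z1) and (Z2), there is a $b$ such that
$Y(F_1,\dots,F_n)=b[\chi]$ for every $\chi$ equal to $1$ near $\supp F_1$. So $Y$
takes values in $\Fl[[\hbar]]$, and by symmetry
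\begin{equation}\label{suppY}
\supp Y(F_1,\dots,F_n)\subset\textstyle\bigcap_i\supp F_i .
\end{equation}
By (Z1), renormalization maps have the locality property used in \cite{BDF}:
\begin{equation}\label{additive}
Z(A+B+C)=Z(A+B)-Z(B)+Z(B+C)\quad\text{if }\supp A\cap\supp C=\emptyset .
\end{equation}

The coefficients of $S\circ Z$ are sums over the partitions $\pi$ of
$\{1,\dots,n\}$,
\begin{equation}\label{compose}
(S\circ Z)_n(F_1,\dots,F_n)=\sum_\pi T_{|\pi|}\Bigl(\bigl(Z_{|B|}(F_B)\bigr)_{B\in\pi}\Bigr).
\end{equation}
The same formula for the composition of two renormalization maps preserves (Z1),
by \eqref{suppY}, and preserves (Z2). For $\Pc=\Loc$ the maps with $Y_1=0$ can
therefore be composed and recursively inverted. They form a group $\mathcal R$,
the St\"uckelberg--Petermann group of the present setting.

\begin{lemma}\label{converse}
Let $S$ be a reference $S$-matrix on $X$ and $Z$ a renormalization map. Then
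$S\circ Z$ is admissible on $X$. It has the support property if $S$ does.
\end{lemma}

\begin{proof}
Let $I,I'$ be as in C1. A block $B$ that meets both $I$ and $I'$ contains two
functionals with disjoint supports, so it contributes zero to \eqref{compose}.
The remaining partitions are pairs consisting of a partition of $I$ and one of
$I'$. By \eqref{suppY} and C1 for $S$, each of their terms factorizes. This
proves C1. Condition C2$'$ holds because $Z_1$ fixes constants and linear
functionals. If $F_1=a[f]$, the block containing $1$ yields an argument of the
form $b[f]$ with $b\in\Loc[[\hbar]]$, by (Z2). So R for $S$ gives R for $S\circ Z$.
The last assertion follows from \eqref{suppY}.
\end{proof}

\begin{lemma}\label{lift}
The restriction map $\Zc_n\to\Wc_n(X)$ has a canonical linear right inverse
$\Lambda$.
\end{lemma}

\begin{proof}
Let $W\in\Wc_n(X)$. By (Z2) there is a unique $w=w_{F_1,\dots,F_n}$, a formal
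series of densities on $X$, with
\[
W(\ell_{F_1}[f],F_2,\dots,F_n)=w[f]\qquad(f\in\D).
\]
It is $n$-linear in the $F_i$. It vanishes outside $\supp F_1$ because
$\ell_{F_1}$ does, and outside the other $\supp F_i$ by (Z1). Using Lemma
\ref{ext}, define
\[
Y^0(F_1,\dots,F_n)(\ph)=\int\widetilde w_{F_1,\dots,F_n}(x,\ph)\,dx ,\qquad\ph\in\E .
\]
The integrand vanishes outside $\bigcap_i\supp F_i$, so $Y^0$ satisfies (Z1). On
$X$ we have, by \eqref{ell} and (Z1),
\[
Y^0(F_1,\dots,F_n)=W(F_1-F_1(0),F_2,\dots,F_n)=W(F_1,\dots,F_n).
\]
If any one of the arguments is replaced by $a[f]$, the integrand depends linearly
on $f$ and vanishes outside $\supp f$. By Lemma \ref{peetre}, $Y^0$ therefore
satisfies (Z2) in each argument. If $n=1$ and $F_1=\ph[g]$, then
$\ell_{F_1}[f]=\ph[gf]$ and $w=0$, which gives (Z3). Let $\Lambda W$ be the
average of $Y^0$ over the permutations of its arguments. Since $W$ is symmetric,
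$\Lambda W$ still restricts to $W$.
\end{proof}

We call a counterterm \emph{normal} (with respect to $X$) if it lies in the range
of $\Lambda$. A renormalization map is normal if all its $Y_n$ are. Every
counterterm is uniquely the sum of a normal one and one whose values vanish on
$X$. For $X=\E$ every counterterm is normal.

\subsection{Renormalization and the Main Theorem}

\begin{teo}[Main Theorem of Renormalization]\label{main}
Let $M$ be globally hyperbolic, let $\Pc$ be a class of interactions, and let
$\widehat S$ be an $S$-matrix for $\Pc$.
\begin{enumerate}
\item[(a)] Let $S$ be a reference $S$-matrix on $X_j$. Then $\widehat S$ is
admissible on $X_j$ if and only if there is a renormalization map $Z$ with
\[
\widehat S=S\circ Z\quad\text{on }X_j .
\]
In this case, for every sequence of counterterms $K_n\in\Zc_n$ vanishing on $X_j$,
there is exactly one such $Z$ for which all $Y_n-K_n$ are normal. In particular
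there is exactly one normal $Z$. It has $Y_1=0$ if $\widehat T_1=\id$ on $X_j$.
\item[(b)] Let $S$ be a reference $S$-matrix on $\E$ with the support property.
Then $\widehat S$ is admissible on $\E$ and has the support property if and only
if $\widehat S=S\circ Z$ on $\E$ for a renormalization map $Z$. This $Z$ is
unique. If $\Pc=\Loc$ and both $S$-matrices are field independent, so is $Z$.
\end{enumerate}
\end{teo}

Thus $\mathcal R$ acts transitively on the reference $S$-matrices on shell, and
simply transitively on the off-shell ones with the support property. For regular
$S$-matrices satisfying C1--C4, part (b) produces the map $Z$ of
\cite[Theorem 4.1]{BDF}.

The proof rests on two lemmas. In both, $S'$ and $S''$ are $S$-matrices for $\Pc$
that are admissible on $X$ and agree on $X$ in all orders less than $n$, and
\[
W=(T''_n-T'_n)|_X .
\]
The first lemma is the usual step of causal perturbation theory.

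\begin{lemma}\label{diag}
$W$ satisfies {\rm(Z1)} and {\rm(Z3)}.
\end{lemma}

\begin{proof}
For $n=1$ this is C2$'$. Let $n\ge2$. By C1 and \eqref{P1}, $W$ vanishes on every
tuple that admits a splitting $I,I'$ as in C1. In particular it vanishes if one
argument is constant.

Suppose $\bigcap_i\supp F_i=\emptyset$. The compact set $\prod_i\supp F_i$ then
misses the diagonal of $M^n$. For a point $(x_1,\dots,x_n)$ in it, choose $x_m$
with $t(x_m)$ maximal and put $I=\{i\mid x_i=x_m\}$. This is a nonempty proper
subset, and the point lies in the open set
\[
O_I=\{(y_1,\dots,y_n)\mid y_i\notin J^-(y_k)\text{ for all }i\in I,\ k\notin I\}.
\]
So the $O_I$ cover $\prod_i\supp F_i$. With a finite partition of unity
$(\chi_r)$ near $\bigcup_i\supp F_i$, write $F_i=F_i(0)+\sum_r\ell_{F_i}[\chi_r]$.
If the partition is fine enough, Lebesgue's covering lemma and \eqref{ell} show
that each product $\prod_i\supp\ell_{F_i}[\chi_{r_i}]$ is empty or lies in one
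$O_I$. Hence $W$ vanishes on every term of the multilinear expansion.
\end{proof}

The second lemma replaces the Wick expansion. It obtains information about order
$n$ from causality in order $n+1$.

\begin{lemma}\label{germ}
Suppose that $X=X_j$, or that $X=\E$ and both $S'$ and $S''$ have the support
property. Then $W$ satisfies {\rm(Z2)}.
\end{lemma}

\begin{proof}
Fix $a\in\Pc$ and $F_2,\dots,F_n$. By R there is
$w\in C^\infty(M\times X)[[\hbar]]$ with
\[
W(a[f],F_2,\dots,F_n)(\ph)=\int f(y)\,w(y,\ph)\,dy .
\]
Let $\ph,\ph'\in X$ agree near a point $x$, and put $\psi=\ph'-\ph$. We have to
show that $w(x,\ph')=w(x,\ph)$.

\emph{Step 1: reduction to a neighbourhood of $x$.} Let $K$ be a compact
neighbourhood of $x$, to be chosen below, and let $f$ be supported in its
interior. Choose $\chi\in\D$ supported in $K$ and equal to $1$ near $\supp f$. Put
$G_1=a[f]$ and $G_i=\ell_{F_i}[\chi]$ for $i\ge2$. The support of $F_i-G_i$ is
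disjoint from $\supp f$, so Lemma \ref{diag} gives
\[
W(a[f],F_2,\dots,F_n)=W(G_1,\dots,G_n).
\]
All the $G_i$ are supported in $K$. Let $A$ be either $T'_n(G_1,\dots,G_n)$ or
$T''_n(G_1,\dots,G_n)$. It suffices to prove
\begin{equation}\label{goal}
A(\ph+\psi)=A(\ph)
\end{equation}
for some $K$ that does not depend on $f$. Indeed, $w(\cdot,\ph')$ and
$w(\cdot,\ph)$ then agree in the interior of $K$. If $X=\E$, choose $K$ so that
$\psi$ vanishes near $K$, and \eqref{goal} is the support property. From now on
$X=X_j$, so that $P\psi=0$.

\emph{Step 2: invariance under spacelike sources.} Let $g$ be a real test
function with $\supp g\cap J(K)=\emptyset$. Then C1 applies to
$(G_1,\dots,G_n,\ph[g])$ in both orders. With C2$'$ and \eqref{P1} we get
$A\star\ph[g]=\ph[g]\star A$ on $X_j$. By \eqref{P2},
$\langle A^{(1)},\Delta g\rangle=0$ on $X_j$. The line $\ph+\lambda\Delta g$ lies
in $X_j$, and integrating along it gives
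\begin{equation}\label{shift}
A(\ph+\Delta g)=A(\ph).
\end{equation}

\emph{Step 3: $\psi$ is a limit of such solutions $\Delta g$.} Put $s=t(x)$. The
Cauchy data of $\psi$ vanish on an open neighbourhood $B$ of $x$ in $\Sigma_s$.
As $K$ shrinks to $\{x\}$, the compact sets $J(K)\cap\Sigma_s$ decrease to
$\{x\}$. So we can fix $K$ with $J(K)\cap\Sigma_s\subset B$.

Multiply the Cauchy data of $\psi$ by compactly supported real cutoffs that
converge to $1$ in $C^\infty(\Sigma_s)$. Let $\psi_k$ be the solutions of
$P\psi_k=0$ with the resulting data. Then $\psi_k\to\psi$ in $\E$, and
$\supp\psi_k\subset J(C_k)$ with a compact set $C_k\subset\Sigma_s\setminus B$.
In particular $C_k$ is disjoint from the closed set $J(K)$. For fixed $k$, the
compact sets
\[
J(C_k)\cap\{|t-s|\le\delta\}
\]
decrease to $C_k$ as $\delta\downarrow0$, so they miss $J(K)$ for small $\delta$.
For such a $\delta$ choose a real smooth function $\theta$ of $t$, equal to $0$
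for $t\le s-\delta$ and to $1$ for $t\ge s+\delta$. Then $g_k=P(\theta\psi_k)$ is
a test function with support disjoint from $J(K)$. Since
$g_k=-P((1-\theta)\psi_k)$ as well,
\[
\Delta g_k=\Delta_RP(\theta\psi_k)+\Delta_AP((1-\theta)\psi_k)=\psi_k .
\]
By \eqref{shift}, $A(\ph+\psi_k)=A(\ph)$. Continuity of $A$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=X_j$ in (a). In (b) take $X=\E$ and $K_n=0$. The ``if'' parts follow from
Lemma \ref{converse}.

For the converse, suppose that $Y_1,\dots,Y_{n-1}$ have been chosen so that
\[
S'=S\circ\Bigl(\id+\sum_{k<n}\frac1{k!}Y_k\Bigr)
\]
agrees with $\widehat S$ on $X$ in all orders less than $n$. For $n=1$ this is no
assumption. By Lemma \ref{converse}, $S'$ is admissible on $X$, and in case (b) it
has the support property. Lemmas \ref{diag} and \ref{germ} show that
\[
W=(\widehat T_n-T'_n)|_X\ \in\ \Wc_n(X).
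\]
Let $Z$ be any renormalization map that begins with $Y_1,\dots,Y_{n-1}$. By
\eqref{compose}, $S\circ Z$ coincides with $S'$ in orders less than $n$. Its
$n$th coefficient is $T'_n+T_1\circ Y_n$, which equals $T'_n+Y_n$ on $X$. So
$S\circ Z$ agrees with $\widehat S$ on $X$ in order $n$ if and only if
$Y_n|_X=W$. By Lemma \ref{lift}, exactly one such $Y_n$ makes $Y_n-K_n$ normal,
namely
\begin{equation}\label{recursion}
Y_n=\Lambda W+K_n .
\end{equation}
Existence and uniqueness follow by induction. If $\widehat T_1=\id$ on $X$, then
$W=0$ for $n=1$, so the normal $Y_1$ vanishes.

Finally, C4 is a Leibniz rule for $\partial_\psi$, and it is preserved by
differences and by compositions \eqref{compose}. In case (b) we have
$Y_n=\widehat T_n-T'_n$ on all of $\E$. So $Y_n$ inherits C4 by induction.
\end{proof}

\subsection{Symmetries and further consequences}

No cohomological argument is needed to make $Z$ invariant.

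\begin{cor}
In Theorem \ref{main}(a), let $\gamma$ be an isometry of $M$ that preserves $j$ and
$\Pc$. If $S$ and $\widehat S$ commute with $\gamma$ on $X_j$, then the normal map
$Z$ commutes with $\gamma$. In particular, on the shell $X_0$ of Minkowski space,
Poincar\'e invariant admissible $S$-matrices are obtained from an invariant
reference by Poincar\'e invariant renormalization maps.
\end{cor}

\begin{proof}
The maps $F\mapsto\ell_F$ and $w\mapsto\widetilde w$ commute with $\gamma$, and
hence so does $\Lambda$. Apply \eqref{recursion} inductively with $K_n=0$.
\end{proof}

Without the support property, the theorem still determines $\widehat S$ off
shell. The counterterms may then depend on $P\ph$.

\begin{cor}\label{offshell}
Let $S$ be a reference $S$-matrix on $\E$ and let $\widehat S$ be admissible on
$\E$. There is a unique family $(Z^j)_{j\in\E}$ of renormalization maps, with $Z^j$
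normal with respect to $X_j$, such that
\[
\widehat S(V)(\ph)=S\bigl(Z^{P\ph}(V)\bigr)(\ph)\qquad\text{for all }\ph\in\E .
\]
\end{cor}

\begin{proof}
$\E$ is the disjoint union of the $X_j$, and Theorem \ref{main}(a) applies to each
of them.
\end{proof}

Finally, we need not assume that a causal $S$-matrix comes from an interaction
functional at all. Consider a formal series in $r$ coupling functions,
\[
\mathsf S(g)=1+\sum_{n\ge1}\frac1{n!}\,\tau_n(g,\dots,g),\qquad
g=(g_1,\dots,g_r)\in\D^r ,
\]
with symmetric multilinear $\tau_n$ taking values in $\F[[\hbar]]$.

\begin{cor}[Causal perturbations are Lagrangian]
Suppose that on $X_j$ the $\tau_n$ factorize causally with respect to the supports
of their arguments, and that $\tau_1((g_1,0,\dots,0))=\ph[g_1]$. Suppose also that
each $\tau_n$, as a function of one component of one argument, is given by a
smooth function on $M\times X_j$ as in R. Let $S$ be a reference $S$-matrix on
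$X_j$. Then
\[
\mathsf S(g)=S(\mathcal L(g))\quad\text{on }X_j ,
\]
where $\mathcal L$ is a formal series with values in $\Fl[[\hbar]]$. It satisfies
$\supp\mathcal L(g)\subset\supp g$ and is additive in $g$ in the sense of
\eqref{additive}.
\end{cor}

\begin{proof}
Let $\Pc$ be generated by $1,\ph,\dots,\ph^r$. Every $V\in\Fl(\Pc)$ is uniquely of
the form $c+\sum_i\int g_i\ph^i$, and $\supp V=\supp g$. The hypotheses show that
$\widehat S(V)=e^c\,\mathsf S(g)$ is admissible on $X_j$. Take $Z$ from Theorem
\ref{main}(a) and put $\mathcal L(g)=Z(\sum_i\int g_i\ph^i)$.
\end{proof}

Apart from covariance, these are the defining properties of the generalized
Lagrangians of \cite[Section 6]{BDF}.

\section{Examples}\label{sec:ex}

In this section $M$ is Minkowski space and $\Pc=\Loc$. We let $S$ be one of the
$S$-matrices of \cite{BDF}, satisfying C1--C4 and of the form \eqref{wick} with
translation invariant $t_\alpha$.

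\subsection{Admissible $S$-matrices without Wick expansion}

By Lemma \ref{peetre}, both
\[
V\mapsto V+\hbar\int\ph(x)^2\,\nabla V(x,\ph)^2\,dx
\quad\text{and}\quad
V\mapsto V+\hbar\int\nabla V(x,\ph+1)\,\nabla V(x,\ph)\,dx
\]
belong to $\mathcal R$. Composing $S$ with the first violates C4, as one sees in
second order for $V=\ph[g]$. Composing $S$ with the second violates C3, as one
sees in second order for $V=\int g(\ph+\ph^2)$ at $\ph=0$. So Theorem \ref{main}
covers strictly more $S$-matrices than the regular ones satisfying C1--C4.

\subsection{The support property is needed off shell}

Choose $g\in\D$ with $Pg\ne0$, and put
\[
N=\ph[Pg]^2,\qquad z(V)=\int\nabla V(x,0)^2\,dx,\qquad
\widehat S(V)=e^{\hbar z(V)N}\cdot S(V).
\]
The functional $N$ has smooth derivatives that are annihilated by $\omega$, so it
can be taken out of $\star$-products. The quadratic form $z$ is additive on
functionals with disjoint supports, and its bilinear form is regular by Lemma
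\ref{peetre}. Hence $\widehat S$ is admissible on $\E$, and $\widehat T_1=\id$.
But $\widehat T_2(V,V)-T_2(V,V)=2\hbar z(V)N$ is not a local functional when
$z(V)\ne0$. So $\widehat S$ is not of the form $S\circ Z$ on $\E$. On $X_j$ the
functional $N$ is the constant $(\int gj)^2$, in agreement with Corollary
\ref{offshell}.

\subsection{Regularity is needed, even with C1--C4}

\begin{prop}\label{counter}
There is an $S$-matrix $\widehat S$ that satisfies C1--C4 on $\E$ and for which
$\widehat T_2-T_2$ does not take values in local functionals. It violates R on
every $X_j$.
\end{prop}

\begin{proof}
Let $x^1$ be a spatial coordinate. Put $c_\eps(x)=(x^1+i\eps)^{-1}$ for $\eps>0$,
and let $c_0=(x^1+i0)^{-1}$. For $\eps>0$ the map
\[
Z^\eps(V)=V+\hbar\int c_\eps(x)\,\nabla V(x,\ph)^2\,dx
\]
is additive, $\ph$-local and field independent. So $S\circ Z^\eps$ satisfies
C1--C4, by the converse part of \cite[Theorem 4.1]{BDF}. We show that it has a
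limit as $\eps\downarrow0$ with the same properties.

By \eqref{wick} and \eqref{compose}, each coefficient of $S\circ Z^\eps$ is,
locally in $\ph$, a finite sum of terms
\begin{equation}\label{term}
\bigl\langle s_\eps,\ b_1(\cdot,\ph)\otimes\dots\otimes b_r(\cdot,\ph)\bigr\rangle ,
\qquad s_\eps=t_\alpha(x_1,\dots,x_r)\,c_\eps(x_1)\cdots c_\eps(x_q),
\end{equation}
with $0\le q\le r$ and compactly supported $b_i\in\Loc$ independent of $\eps$. The
Fourier transforms of the $c_\eps$ in $x^1$ are uniformly bounded and supported on
one half-line. Hence $c_\eps\to c_0$ in the H\"ormander topology of the cone of
positive multiples of $dx^1$. The tensor products $c_\eps(x_1)\cdots c_\eps(x_q)$
then converge in the topology of a cone on which $\sum k_i\neq0$, whereas
$\sum k_i=0$ on $\WF(t_\alpha)$. By H\"ormander's criterion
\cite[Section 8.2]{Hor}, $s_0$ is defined and $s_\eps\to s_0$ as distributions.
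So \eqref{term} converges to a smooth functional. Let $\widehat S$ be the limit of
$S\circ Z^\eps$.

Every $s_\eps$, $\eps\ge0$, is invariant under simultaneous time translations. The
Fourier transform of the $p$th functional derivative of \eqref{term} is a finite
sum of terms
\[
Q(k)\,\bigl\langle s_\eps,\ \beta\,e^{-i(k_1x_{i_1}+\dots+k_px_{i_p})}\bigr\rangle ,
\]
with polynomials $Q$ and test functions $\beta$. Integration by parts with
$\sum_i\partial/\partial x_i^0$ gains arbitrarily many factors
$(k_1^0+\dots+k_p^0)^{-1}$, while the $s_\eps$ stay bounded in a fixed order. So
these derivatives converge in the H\"ormander topology of the closed cone
$\{\sum k_i^0=0\}$. This cone contains no nonzero element of
$\overline V_+^{\,p}\cup\overline V_-^{\,p}$. Therefore $\widehat S$ takes values
in $\F[[\hbar]]$, and the pairings that define the $\star$-products converge at
each $\ph$. Thus C1 passes to the limit. So do C2, C3 and C4, which are linear
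identities between values and first derivatives of the coefficients.

For $F=\frac12\int f\ph^2$ and $G=\frac12\int g\ph^2$ we find
\[
\widehat T_2(F,G)(\ph)-T_2(F,G)(\ph)=2\hbar\,\langle c_0,fg\,\ph^2\rangle .
\]
If $f(0)g(0)\ne0$, the first derivative of this functional at $\ph=1$ is the
singular distribution $4\hbar\,c_0fg$. So it is not local. As a function of $f$ it
is given by the distribution $2\hbar\,c_0\,g\ph^2$, which is singular whenever
$g(0)\ph(0)\ne0$. Every $X_j$ contains a $\ph$ with $\ph(0)\neq0$, and $S$ is
regular. Hence $\widehat S$ violates R on $X_j$.
\end{proof}

An identity $\widehat S=S\circ Z$ with $Z_1=\id$ would force
$Z_2=\widehat T_2-T_2$. The definition of local functionals in \cite{BDF} also
requires smooth first derivatives. So the existence statement of
\cite[Theorem 4.1]{BDF} does not follow from C1--C4 alone. By Proposition
\ref{regular}, this does not affect the translation invariant $S$-matrices to
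which the theorem is applied there.

\section{Conclusions}

For regular $S$-matrices that contain the free field, the locality of counterterms
follows from causality. On shell no further axiom is needed, and off shell the
support property is the exact additional requirement. The conditions of
$\ph$-locality and field independence only select representatives in the single
orbit of $\mathcal R$, and can always be reached from an admissible $S$-matrix
with $T_1=\id$ by a finite renormalization, once one $S$-matrix satisfying them is
given.

All statements concern formal power series, and the reference $S$-matrix is taken
from the known constructions. We have not classified the causal $S$-matrices that
are not regular. Proposition \ref{counter} shows that such a classification must
allow counterterms with distributional coefficients.

\appendix

\section{Peetre's theorem with parameters}\label{app:peetre}

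We prove Lemma \ref{peetre}. Peetre's theorem \cite{Pee} states that a linear map
$\D\to C^\infty(M)$ that does not increase supports is, on every relatively
compact open set, a differential operator of finite order with smooth
coefficients. It applies to $D_\ph:f\mapsto u(f)(\cdot,\ph)$ for each $\ph$.

Let $U$ be relatively compact in a chart, and let $\ph_0\in\E$. We claim that the
order of $D_\ph$ on $U$ is bounded for $\ph$ near $\ph_0$. Otherwise there is a
sequence $\ph_k\to\ph_0$ along which the order tends to infinity. The $D_{\ph_k}$
are continuous maps into $C(\overline U)$ from the Fr\'echet space of test
functions supported in $\overline U$. They are pointwise bounded, since each
$u(f)$ is continuous on the compact set
$\overline U\times\{\ph_0,\ph_1,\ph_2,\dots\}$. By the Banach--Steinhaus theorem
there are $C$ and $N$ with $\sup_U|D_{\ph_k}f|\le C\|f\|_{C^N}$ for all $k$.
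Testing with rapidly oscillating functions shows that all the orders on $U$ are at
most $N$, a contradiction.

Thus $D_\ph=\sum_{|\alpha|\le N}c_\alpha(x,\ph)\,\partial^\alpha$ on $U$ for $\ph$
near $\ph_0$. The $c_\alpha$ are recovered by applying $u$ to test functions that
equal monomials on $U$, so they are smooth in $(x,\ph)$. Let $D^{\,t}_\ph$ be the
formal transpose and put $b(\cdot,\ph)=D_\ph^{\,t}1$. Then $b$ is smooth and
$\int D_\ph f=\int f\,b(\cdot,\ph)$. If $\ph=\ph'$ on an open set, then
$D_\ph=D_{\ph'}$ there, because every $u(f)$ is a local density. So $b\in\Loc$.
Uniqueness is clear. \qed

\section{Continuation of densities off the shell}\label{app:ext}

We prove Lemma \ref{ext}. For polynomial fields in Minkowski space, covariant maps
from on-shell to off-shell fields were given in \cite{DF03,BD}. The construction
below plays the same role for smooth densities on a curved spacetime.

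\emph{A retraction on jets.} Let $\mathcal J_x$ be the algebra of real infinite
jets at $x$, and write $\{\ph\}_x$ for the jet of $\ph$. Let $q_x\in\mathcal J_x$
be the jet of the signed squared geodesic distance from $x$. The operator
\[
L_x:\mathcal J_x\to\mathcal J_x,\qquad L_xv=P(q_xv),
\]
does not lower the order of vanishing at $x$. On leading homogeneous parts it acts
as $v\mapsto\square_0(qv)$, where $q$ and $\square_0$ are the quadratic form and
the flat wave operator of the metric at $x$. The homogeneous polynomials of a
given degree are spanned by products $q^\nu h$, with $h$ homogeneous of some
degree $l$ and $\square_0h=0$. For these,
\[
\square_0(q^{\nu+1}h)=2(\nu+1)(2\nu+2l+d)\,q^\nu h .
\]
The factor is nonzero, so $L_x$ can be inverted degree by degree. In a chart, each
coefficient of $L_x^{-1}v$ is a finite linear combination of coefficients of $v$,
with weights smooth in $x$. For $\ph\in\E$ define
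\[
r_x\ph=\{\ph\}_x-q_x\,L_x^{-1}\{P\ph-j\}_x .
\]
Then $P(r_x\ph)=\{j\}_x$, and $r_x\ph=\{\ph\}_x$ if $\ph\in X_j$. In words,
$r_x\ph$ is the formal solution that agrees with $\ph$ on the light cone of $x$.

\emph{Formal solutions are jets of solutions.} Let $v\in\mathcal J_x$ satisfy
$Pv=\{j\}_x$. By Borel's lemma there are Cauchy data on $\Sigma_{t(x)}$ whose
Taylor series at $x$ are those determined by $v$. The surface is
non-characteristic, so these series and the equation determine the full jet. The
solution $\psi\in X_j$ with these data therefore has $\{\psi\}_x=v$. If $x$ and the
coefficients of $v$ depend smoothly on a parameter, Borel's lemma with parameters
\cite[Theorem 1.2.6]{Hor} gives, locally in the parameter, smooth families of data
and hence of solutions.

\emph{A density on $X_j$ depends only on jets.} Let $w$ be such a density, and let
$\psi,\psi'\in X_j$ have the same jet at $x$. The Cauchy data of $\psi'-\psi$ on
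$\Sigma_{t(x)}$ vanish to infinite order at $x$. They are therefore a limit in
$C^\infty$ of data that vanish near $x$. The corresponding homogeneous solutions
$\eta_k$ vanish near $x$ in $M$ and converge to $\psi'-\psi$. Hence
\[
w(x,\psi')=\lim_kw(x,\psi+\eta_k)=w(x,\psi).
\]

\emph{Definition of $\widetilde w$.} Put
\[
\widetilde w(x,\ph)=w(x,\psi)\qquad\text{for any }\psi\in X_j\text{ with }\{\psi\}_x=r_x\ph .
\]
By the last two paragraphs this is well defined. It depends only on the jet of
$\ph$ at $x$. Along a smooth curve $(x_\lambda,\ph_\lambda)$ we can locally choose
$\psi_\lambda$ smoothly, so $\widetilde w$ is smooth along curves and hence
smooth. Thus $\widetilde w\in\Loc$. It is linear in $w$, restricts to $w$ on
$M\times X_j$, and vanishes at $x$ if $w$ does. Its definition involves only the
metric, $P$ and $j$, so it commutes with the isometries that preserve $j$. \qed

\begin{thebibliography}{99}

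\bibitem{Baer} C. B\"ar, \emph{Green-hyperbolic operators on globally hyperbolic
spacetimes}, Commun. Math. Phys. \textbf{333} (2015) 1585.

\bibitem{BGP} C. B\"ar, N. Ginoux, F. Pf\"affle, \emph{Wave Equations on
Lorentzian Manifolds and Quantization}, EMS, 2007.

\bibitem{BeS} A. N. Bernal, M. S\'anchez, \emph{Smoothness of time functions and
the metric splitting of globally hyperbolic spacetimes}, Commun. Math. Phys.
\textbf{257} (2005) 43.

\bibitem{BS} N. N. Bogoliubov, D. V. Shirkov, \emph{Introduction to the Theory of
Quantized Fields}, Interscience, 1959.

\bibitem{Bor} R. E. Borcherds, \emph{Renormalization and quantum field theory},
Algebra Number Theory \textbf{5} (2011) 627; arXiv:1008.0129.

\bibitem{BDLR} C. Brouder, N. V. Dang, C. Laurent-Gengoux, K. Rejzner,
\emph{Properties of field functionals and characterization of local functionals},
J. Math. Phys. \textbf{59} (2018) 023508; arXiv:1705.01937.

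\bibitem{BD} C. Brouder, M. D\"utsch, \emph{Relating on-shell and off-shell
formalism in perturbative quantum field theory}, J. Math. Phys. \textbf{49} (2008)
052303; arXiv:0710.3040.

\bibitem{BDF} R. Brunetti, M. D\"utsch, K. Fredenhagen, \emph{Perturbative
algebraic quantum field theory and the renormalization groups}, Adv. Theor. Math.
Phys. \textbf{13} (2009) 1541; arXiv:0901.2038.

\bibitem{BF} R. Brunetti, K. Fredenhagen, \emph{Microlocal analysis and
interacting quantum field theories: renormalization on physical backgrounds},
Commun. Math. Phys. \textbf{208} (2000) 623.

\bibitem{Due} M. D\"utsch, \emph{From Classical Field Theory to Perturbative
Quantum Field Theory}, Birkh\"auser, 2019.

\bibitem{DF03} M. D\"utsch, K. Fredenhagen, \emph{The Master Ward Identity and
generalized Schwinger--Dyson equation in classical field theory}, Commun. Math.
Phys. \textbf{243} (2003) 275.

\bibitem{DF04} M. D\"utsch, K. Fredenhagen, \emph{Causal perturbation theory in
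terms of retarded products, and a proof of the Action Ward Identity}, Rev. Math.
Phys. \textbf{16} (2004) 1291; arXiv:hep-th/0403213.

\bibitem{Eps} H. Epstein, \emph{On the Borchers class of a free field}, Nuovo
Cimento \textbf{27} (1963) 886.

\bibitem{EG} H. Epstein, V. Glaser, \emph{The role of locality in perturbation
theory}, Ann. Inst. H. Poincar\'e A \textbf{19} (1973) 211.

\bibitem{HRV} E. Hawkins, K. Rejzner, B. Visser, \emph{A novel class of
functionals for perturbative algebraic quantum field theory}, arXiv:2312.15203.

\bibitem{Hol} S. Hollands, \emph{Renormalized quantum Yang--Mills fields in curved
spacetime}, Rev. Math. Phys. \textbf{20} (2008) 1033.

\bibitem{HW1} S. Hollands, R. M. Wald, \emph{Local Wick polynomials and time
ordered products of quantum fields in curved spacetime}, Commun. Math. Phys.
\textbf{223} (2001) 289.

\bibitem{HW2} S. Hollands, R. M. Wald, \emph{Existence of local covariant time
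ordered products of quantum fields in curved spacetime}, Commun. Math. Phys.
\textbf{231} (2002) 309.

\bibitem{HW3} S. Hollands, R. M. Wald, \emph{On the renormalization group in
curved spacetime}, Commun. Math. Phys. \textbf{237} (2003) 123.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{KhM} I. Khavkine, V. Moretti, \emph{Analytic dependence is an unnecessary
requirement in renormalization of locally covariant QFT}, Commun. Math. Phys.
\textbf{344} (2016) 581.

\bibitem{KM} A. Kriegl, P. W. Michor, \emph{The Convenient Setting of Global
Analysis}, AMS, 1997.

\bibitem{Pee} J. Peetre, \emph{R\'ectification \`a l'article ``Une
caract\'erisation abstraite des op\'erateurs diff\'erentiels''}, Math. Scand.
\textbf{8} (1960) 116.

\bibitem{PS} G. Popineau, R. Stora, \emph{A pedagogical remark on the main theorem
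of perturbative renormalization theory}, Nucl. Phys. B \textbf{912} (2016) 70.

\bibitem{SP} E. C. G. St\"uckelberg, A. Petermann, \emph{La normalisation des
constantes dans la th\'eorie des quanta}, Helv. Phys. Acta \textbf{26} (1953) 499.

\end{thebibliography}
\end{document}
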